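# A Short Proof of the Regret Bounds for Multi-agent Adaptive Mechanism Design

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal pays $N$ rational agents to label $T$ tasks and must keep them truthful while it learns their beliefs. Han, Simchi-Levi, Tan and Zhao showed that their mechanism DRAM does so with regret $\tilde O(N\sqrt T)$, and that $\Omega(N\sqrt T)$ is unavoidable. We give shorter, self-contained proofs of both bounds. For the upper bound, we write DRAM's reward in closed form, after which a single inequality controls both incentives and payments. For the lower bound, we perturb only the prior on the true label. This one perturbation forces the principal to overpay every agent, so no direct-sum construction or testing reduction is needed. Both bounds come out slightly stronger than the originals.

## 1 Introduction

Mechanism design explains how to buy honest information from self-interested agents whose beliefs are known. In peer prediction, for example, an agent is rewarded by comparing her report with a peer's. If the principal knows the joint law of their observations, it can generically secure honesty while paying only the cost of the work.

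Online learning offers a way to acquire such knowledge, provided the data can be trusted. Combining the two is delicate because the data are themselves strategic reports. A poor estimate produces poor incentives, which then corrupt later estimates.

Han et al. [2025] resolve this difficulty with the Distributionally Robust Adaptive Mechanism (DRAM). Their main result is that DRAM is truthful with high probability and has regret $O(N\sqrt T\log(N\log T/\varepsilon))$. They complement it with an $\Omega(N\sqrt T)$ lower bound. In this work, we reprove both statements, for the same algorithm and under the same assumptions.

### 1.1 Our Contribution

**One inequality for the upper bound.** The original proof passes through a robustness theorem, a payment bound built from two auxiliary linear programs and their eigenvalues, and a cost-of-robustness theorem. We replace this chain by inequality (2), which is the identity $AA^{-1}=I$ with an error term. Applied to the true beliefs, it gives truthfulness. Applied to the next empirical estimate, it bounds the money actually paid.

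**One perturbation for the lower bound.** The original proof divides the agents into pairs and projects each reward onto a pair. It then builds a majority test, applies the Bretagnolle–Huber inequality, and averages over $2^{\lfloor N/2\rfloor}$ instances. We use two instances that differ in one coin, the prior on the label. Their statistical distance does not depend on $N$, yet the difference matters to every agent. The proof evaluates an affine function at three points and applies Cauchy–Schwarz once.

**Sharper statements.** The upper bound holds on every sample path of the good event, with the logarithm under the square root. The lower bound gains a factor $\sqrt{\log(1/\varepsilon)}$ when $\log(1/\varepsilon)\le T$, and it holds even if the principal sees every true label.

### 1.2 Related Work

#### 1.2.1 Adaptive mechanism design

The model, the algorithm and the two rates are due to Han et al. [2025], and we know of no other proof of their bounds. Our upper bound keeps their outline of estimating beliefs, adding a margin and summing over epochs. Liu and Chen [2017] study a related problem in which the principal learns a reward level for peer prediction.

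Our lower bound follows a plan used for Bayesian persuasion by Zu, Iyer and Xu [2021]: a policy that is safe with high probability must often be safe for a nearby prior too, and that robustness has a linear price. The change of measure is standard [Tsybakov 2009]. What we add is an instance in which one such prior handles all $N$ agents.

#### 1.2.2 Information elicitation and peer prediction

Peer prediction originates with Miller, Resnick and Zeckhauser [2005], and Jurca and Faltings [2006] minimize its cost by linear programming. Extracting the surplus by inverting beliefs goes back to Crémer and McLean [1988]. The feasibility constraints and safety margins used here appear in Zhao, Chen and Zhou [2024]. We read the inverse matrix as an unbiased estimate of an indicator, an idea borrowed from learning with noisy labels [Natarajan et al. 2013] and surrogate scoring rules [Liu, Wang and Chen 2020].

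## 2 Problem Formulation

There are $N\ge2$ risk-neutral, myopic agents, $T\ge2$ rounds, and labels $\mathcal Y=\{1,\dots,d\}$ with $d\ge2$. Round $t$ has a true label $Y_t$ and private observations $\boldsymbol X_t=(X_{1t},\dots,X_{Nt})$. The pairs $(Y_t,\boldsymbol X_t)$ are i.i.d. from an unknown law. An agent may pay $c>0$ to see her observation or skip the work, and in either case she may report any label.

Before each round, the principal uses the history and its own randomness to announce a reward rule $R(z,V)$ for each agent $i$. Here $z$ is her report and $V$ is the information against which it is checked. In the adaptive phase of DRAM, $V$ is one peer's report. In the lower bound, $V$ may contain all other reports and the true label.

With the other agents truthful, put $U(x,z)=\mathbb E[R(z,V)\mid X_i=x]$. Following Han et al., call $R$ *feasible* if

$$
U(x,x)\ge c,\qquad U(x,z)\le c\quad(z\ne x),\qquad \mathbb E[R(z,V)]\le0
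$$

for all labels $x,z$. The first condition is *individual rationality* and the last is *no free lunch*. A feasible rule is *truthful*: working and reporting honestly is a best response, since it earns nonnegative utility, lying earns no more, and shirking earns at most zero.

Let $R_{it}$ be the payment to agent $i$ in round $t$, and let $\bar R_{it}$ be its conditional expectation when the rule is announced. The realized and expected regrets are

$$
\mathrm{Reg}=\sum_{i,t}(R_{it}-c),\qquad \overline{\mathrm{Reg}}=\sum_{i,t}(\bar R_{it}-c).
$$

**Remark 1.** As in the original analysis, agents play the truthful equilibrium whenever the announced rules admit it. We may therefore analyze the *truthful run*, in which the policy is always fed the true observations. By induction on $t$, the actual and truthful runs coincide until a non-truthful rule is announced. The event that all rules are truthful, or that all are feasible, is thus the same in both runs, and the payments agree on it.

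## 3 Mechanism Design without Common Knowledge

This section concerns a single round. We show that protection against a small error in beliefs can be bought at a linear price, and that this price can be unavoidable. Proofs are in Appendix A.

### 3.1 A Robust Mechanism in Closed Form

Fix an agent $i$ and her peer $j$. Let $\pi_x=\mathbb P(X_i=x)>0$, and define the belief matrix by $B_{xy}=\mathbb P(X_j=y\mid X_i=x)$. We write $B_x$ for row $x$ and $\|\cdot\|_2$ for the spectral norm.

Take an invertible row-stochastic estimate $A$ of $B$, a bound $\gamma\in[\max_x\pi_x,1)$, and a margin $\delta\ge0$. When the agent reports $z$ and her peer reports $y$, pay

$$
R(z,y)=a\big((A^{-1})_{yz}-\gamma\big)-\delta,\qquad a=\frac{c+2\delta}{1-\gamma}.\tag{1}
$$

If $A=B$, then $(A^{-1})_{X_j,z}$ has conditional mean $\mathbf 1\{X_i=z\}$ given $X_i$. The peer's report therefore lets the principal check the agent, in expectation, against her own observation.

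**Lemma 3.1 (Robustness and cost).** *For every probability vector $q$ and all labels $x,z$,*

$$
\Big|\sum_y q_yR(z,y)-\big[a(\mathbf 1\{x=z\}-\gamma)-\delta\big]\Big|\le a\|A^{-1}\|_2\,\|q-A_x\|_1.\tag{2}
$$

*The bracket equals $c+\delta$ when $x=z$. If $a\|A^{-1}\|_2\|B_x-A_x\|_1\le\delta$ for all $x$, then $R$ is feasible and its expected truthful payment is at most $c+2\delta$.*

When $B$ is known and invertible, the choice $A=B$, $\delta=0$ pays exactly $c$. Individual rationality forbids paying less, which justifies the benchmark in the regret.

**Remark 2.** Rule (1) is the explicit solution of the margin constraints that Han et al. construct and use in DRAM. They write it as $(A^{-1}M)^\top$, where $M$ has diagonal entries $c+\delta$ and off-diagonal entries $-(\gamma c+(1+\gamma)\delta)/(1-\gamma)$. With $J$ the all-ones matrix, $M=aI-(a\gamma+\delta)J$ and $A^{-1}J=J$, which gives (1).

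**Example 3.2 (Image labeling).** Take two equally likely labels, two agents of accuracy $0.9$, and $c=0.1$. Then $B$ has diagonal entries $0.82$. With $A=B$, $\gamma=1/2$ and $\delta=0$, rule (1) pays $5/32$ for agreement and $-5/32$ otherwise, as in the running example of Han et al.

### 3.2 The Unavoidable Cost of Robustness

For $\theta\in[2/5,1/2]$, define an instance $p_\theta$ as follows.

- The true label is $1$ with probability $\theta$, and is otherwise uniform on the remaining labels.
- Given $Y$, the agents observe independently, and each sees $Y$ with probability $2/3$.
- A mistaken agent sees $1$ if $Y\ne1$. If $Y=1$, she sees a uniformly random other label.

Only the prior depends on $\theta$.

**Lemma 3.3 (Two priors force overpayment).** *Let $0<\Delta\le1/10$ and $V=(\boldsymbol X_{-i},Y)$. If a rule for agent $i$ is feasible under both $p_{1/2}$ and $p_{1/2-\Delta}$, then its expected truthful payment under $p_{1/2}$ is at least $c+\frac83c\Delta$.*

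The reward for reporting $1$ is affine in the agent's belief that $Y=1$. It must rise from at most $0$ at the prior to at least $c$ at the less confident of her two possible posteriors. It therefore overshoots $c$ at the more confident one.

## 4 Adaptive Mechanism Design

We now state DRAM. Each agent $i$ has a peer $j$ and a belief matrix $B_{(i)}$. The inputs are a failure tolerance $\varepsilon\in(0,1)$ and numbers $\rho,\gamma_i,\tilde\eta$ satisfying, for all $i$ and $x$,

$$
0<\rho\le\mathbb P(X_i=x)\le\gamma_i<1,\qquad 0<\tilde\eta\le\frac{1-\gamma_i}{4H_i\|B_{(i)}^{-1}\|_2}.\tag{3}
$$

Here and below, $G_i=\gamma_id+1$ and $H_i=(1+\gamma_i)d+2$. Han et al. take the largest $\tilde\eta$ allowed by (3).

> **Algorithm 1: DRAM** [Han et al. 2025]
>
> **Warm-start phase.** Set
> $$\tau=\left\lceil\frac{\log\big((d+1)2^dN\lceil\log_2T\rceil/\varepsilon\big)}{2\rho\tilde\eta^2}\right\rceil .$$
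> In each round $t\le\min\{\tau,T\}$, obtain $Y_t$ and pay $s$ to every agent whose report equals it.
>
> **Adaptive phase** (if $T>\tau$). Let $\tau_k=\min\{2^k\tau,T\}$, let $m$ be the first index with $\tau_m=T$, and put $L=\log((d+1)2^dNm/\varepsilon)$. For $k=1,\dots,m$ and each agent $i$:
>
> 1. Let $\hat B_{ik}$ be the empirical belief matrix of the first $\tau_{k-1}$ report pairs of $i$ and her peer.
> 2. Set
> $$\eta_k=\sqrt{\frac{L}{2\rho\tau_{k-1}}},\qquad \delta_{ik}=\frac{2\|\hat B_{ik}^{-1}\|_2\,G_i\eta_k\,c}{1-\gamma_i-2\|\hat B_{ik}^{-1}\|_2\,H_i\eta_k}.$$
> 3. In rounds $\tau_{k-1}<t\le\tau_k$, use rule (1) with $A=\hat B_{ik}$, $\gamma=\gamma_i$ and $\delta=\delta_{ik}$.

We have rounded $\tau$ up and read the original $\log T$ as $\lceil\log_2T\rceil$, which bounds the number of epochs. If a step is undefined or gives a negative margin, the principal pays zero. This never happens on the event below.

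**Theorem 4.1 (Regret upper bound).** *Suppose that every $B_{(i)}$ is invertible, the inputs satisfy (3), and the warm-start rule is truthful. There is an event of probability at least $1-\varepsilon$ on which:*

- *DRAM is truthful for all agents in all rounds, and feasible throughout the adaptive phase;*
- *both $\mathrm{Reg}$ and $\overline{\mathrm{Reg}}$ are at most*
$$
(s+52c)\,N\sqrt{\tau T}=O\Big(N\sqrt{T\log(N\log T/\varepsilon)}\Big).
$$

As in the original theorem, the $O(\cdot)$ treats $c,s,d,\rho,\tilde\eta$ as constants. The bound holds at every outcome in the event, so it also bounds the expected regret conditional on the event. This gives the theorem of Han et al.

### 4.1 Regret Lower Bound

The next theorem applies Lemma 3.3 with $\Delta$ too small to be detected reliably in $T$ rounds.

**Theorem 4.2 (Regret lower bound).** *Let $\varepsilon\in(0,1/4)$ and $\Delta=\frac1{10}\min\{1,\sqrt{\log(1/\varepsilon)/T}\}$. Consider any non-anticipating policy, possibly randomized and possibly with access to the true labels. Suppose that, under each of $p_{1/2}$ and $p_{1/2-\Delta}$, all its rules are feasible with probability at least $1-\varepsilon$. Then under $p_{1/2}$, with $F$ the feasibility event,*

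$$
\mathbb E[\overline{\mathrm{Reg}}\mid F]\ \ge\ \mathbb E[\overline{\mathrm{Reg}}\,\mathbf 1_F]\ \ge\ \frac c{20}N\sqrt{T\min\{T,\log(1/\varepsilon)\}}\ \ge\ \frac c{20}N\sqrt T.
$$

Feasibility is required on only two instances, and the costly instance is the same for every policy.

### 4.2 Discussions

**The notion of regret.** Theorem 4.2 measures each round by its expected payment, as does the original lower-bound proof. Realized payments cannot be conditioned on $F$ for an arbitrary policy: it could add a fair lottery with a rare, enormous prize and turn infeasible after a win.

There is a realized version for integrable payments. Sum $R_{it}-c$ only over the rounds preceding the first infeasible rule. Whether a round is counted is known when its rules are announced, so this sum has the same expectation as the corresponding sum of the nonnegative terms $\bar R_{it}-c$. That expectation is at least $\mathbb E[\overline{\mathrm{Reg}}\,\mathbf 1_F]$.

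**The hard instances are covered by the upper bound.** Under $p_\theta$, the matrix $S_{yx}=\mathbb P(X_i=x\mid Y=y)$ is strictly diagonally dominant. Hence the joint law $S^\top\mathrm{diag}(p_Y)S$ of two observations is invertible, and so is the belief matrix. The observed label is always a posterior mode. With $s=15c$, honest work in the warm start earns $2s/3-c=9c$, while shirking earns at most $3s/5=9c$. By compactness, one choice of inputs satisfies (3) for all $\theta\in[2/5,1/2]$.

**Allowing a warm start.** DRAM's warm-start rule is truthful but violates no free lunch. The proof of Theorem 4.2 counts overpayment round by round, so it also applies if feasibility is required only after a truthful warm start of length at most $T/2$. The remaining rounds then incur at least half the stated bound.

## 5 Conclusions

The $\sqrt T$ rate rests on two facts about a single round. Inverting an estimated belief matrix gives feasibility at a cost linear in the estimation error. Conversely, an error in the common prior forces a linear overpayment to every agent at once. For fixed instance parameters, the resulting bounds differ by a factor $O(\sqrt{\log(N\log T)})$ when $\log(1/\varepsilon)\le T$. We have not tried to optimize the dependence on the number of labels.

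## Appendix A: Deferred Proofs

### A.1 Proof of Lemma 3.1

Since $AA^{-1}=I$, the expression inside the absolute value in (2) equals $a\sum_y(q_y-A_{xy})(A^{-1})_{yz}$. Every entry of $A^{-1}$ is at most $\|A^{-1}\|_2$ in absolute value, which proves (2).

Now take $q=B_x$. Under the hypothesis, (2) gives

$$
a(\mathbf 1\{x=z\}-\gamma)-2\delta\ \le\ U(x,z)\ \le\ a(\mathbf 1\{x=z\}-\gamma).
$$

Thus $c\le U(x,x)\le c+2\delta$, and $U(x,z)\le0$ for $z\ne x$. Averaging over $x$ gives $\mathbb E[R(z,X_j)]\le a(\pi_z-\gamma)\le0$. $\square$

### A.2 Proof of Lemma 3.3

For $w\in[0,1]$, define the affine function

$$
h(w)=w\,\mathbb E[R(1,V)\mid Y=1]+(1-w)\,\mathbb E[R(1,V)\mid Y\ne1].
$$

It does not depend on $\theta$. Given $V$, the event $X_i=1$ has probability $2/3$ if $Y=1$ and $1/3$ otherwise. Bayes' rule therefore gives, under $p_\theta$,

$$
\mathbb E[R(1,V)]=h(\theta),\qquad U(1,1)=h\Big(\frac{2\theta}{1+\theta}\Big).
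$$

Put $\theta=\frac12-\Delta$ and $w=\frac{2\theta}{1+\theta}\in(\frac12,\frac23)$. No free lunch under $p_{1/2}$ gives $h(\frac12)\le0$, and individual rationality under $p_\theta$ gives $h(w)\ge c$. So $h$ has slope at least $6c$. Since $\frac23-w=\frac{4\Delta}{3(1+\theta)}\ge\frac89\Delta$, under $p_{1/2}$ we have

$$
U(1,1)=h\big(\tfrac23\big)\ge c+\tfrac{16}3c\Delta .
$$

The agent observes $1$ with probability $\frac12$, and every other observation earns her at least $c$ in expectation. $\square$

### A.3 Proof of Theorem 4.1

We first record a concentration bound. It is the usual union bound over subsets [Weissman et al. 2003], in a conditional form similar to that of Han et al. We use Hoeffding's lemma [1963]: if $\xi\in[0,1]$, then $\mathbb Ee^{\lambda(\xi-\mathbb E\xi)}\le e^{\lambda^2/8}$.

**Lemma A.1.** *Let $\hat B$ be the empirical belief matrix of $n$ i.i.d. pairs $(X_{it},X_{jt})$, where $\min_x\pi_x\ge\rho$, and let $0<u\le1/2$. With probability at least $1-d2^de^{-n\rho u^2}$, every label $x$ occurs among the $X_{it}$ and $\|\hat B_x-B_x\|_1\le2u$.*

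*Proof.* For a label $x$ and a set $D\subseteq\mathcal Y$, put

$$
W_t=\mathbf 1\{X_{it}=x\}\big(\mathbf 1\{X_{jt}\in D\}-B_x(D)-u\big).
$$

Hoeffding's lemma, applied given $X_{it}=x$, yields

$$
\mathbb Ee^{4uW_t}\le1-\pi_x+\pi_xe^{-2u^2}\le1-\rho u^2 .
$$

By Markov's inequality, $\mathbb P(\sum_tW_t\ge0)\le e^{-n\rho u^2}$. If all $d2^d$ of these sums are negative, then every $x$ occurs and $\|\hat B_x-B_x\|_1=2\max_D(\hat B_x(D)-B_x(D))\le2u$. $\square$

We work in the truthful run (Remark 1). The warm start pays each agent at most $s\min\{\tau,T\}\le s\sqrt{\tau T}$, so we may assume $T>\tau$.

Fix an agent, drop her index, and write $\beta=\|B^{-1}\|_2$. Note that $\beta\ge1$ because $B$ is stochastic. Also $\gamma d\ge1$, so $2\le G\le H$ and $H\ge d+3\ge3\sqrt d$.

**The good event.** Define $\hat B_{m+1}$ and $\eta_{m+1}$ as in the algorithm, using all $\tau_m=T$ rounds. By the choice of $\tau$ and by (3),

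$$
\eta_k\le\tilde\eta\sqrt{\tau/\tau_{k-1}}\le\tilde\eta\le1/20 .
$$

Apply Lemma A.1 with $n=\tau_{k-1}$ and $u=2\eta_k$, so that $n\rho u^2=2L$. Outside an event of probability at most $N(m+1)d2^de^{-2L}\le2\varepsilon e^{-L}\le\varepsilon$, every agent has

$$
\|(\hat B_k)_x-B_x\|_1\le4\eta_k\qquad\text{for all }x\text{ and }1\le k\le m+1.\tag{4}
$$

From now on assume (4), and fix an epoch $k\le m$.

**The margin is small.** Bounding the spectral norm by the Frobenius norm and using (3),

$$
\|\hat B_k-B\|_2\le4\sqrt d\,\tilde\eta\le\frac{\sqrt d}{H\beta}\le\frac1{3\beta}.
$$

The least singular value of $\hat B_k$ is thus at least $2/(3\beta)$, so $\hat\beta:=\|\hat B_k^{-1}\|_2\le\frac32\beta$. By (3) again,

$$
2\hat\beta G\eta_k\le2\hat\beta H\eta_k\le\tfrac34(1-\gamma)\,\eta_k/\tilde\eta .
$$

The denominator of $\delta_k$ is therefore at least $(1-\gamma)/4$, and

$$
0<\delta_k\le3c\,\eta_k/\tilde\eta\le3c\sqrt{\tau/\tau_{k-1}}.\tag{5}
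$$

**Truthfulness.** The definition of $\delta_k$ rearranges to $(1-\gamma)\delta_k=2\hat\beta\eta_k(Gc+H\delta_k)$. Since $G\ge2$ and $H\ge4$, the scale $a$ of this epoch's rule satisfies

$$
a\hat\beta\cdot4\eta_k\le\delta_k.\tag{6}
$$

By (4), (6) and Lemma 3.1, the rule is feasible and has expected payment at most $c+2\delta_k$.

**Bounding the regret.** Put $n=\tau_{k-1}$ and $n'=\tau_k\le2n$. The epoch adds at most $2\delta_kn$ to $\overline{\mathrm{Reg}}$.

For realized payments, evaluate this epoch's rule on all report pairs so far, grouped by the agent's report $x$.

- On the first $n$ pairs, (2) with $q=(\hat B_k)_x$ shows that the total is exactly $n(c+\delta_k)$.
- On the first $n'$ pairs, take $q=(\hat B_{k+1})_x$, which is within $8\eta_k$ of $(\hat B_k)_x$ by (4). By (2) and (6), the total is at most $n'(c+3\delta_k)$.

The payment during the epoch is the difference of these totals. So the epoch adds at most $3\delta_kn'-\delta_kn\le5\delta_kn$ to $\mathrm{Reg}$.

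By (5), the adaptive phase contributes to either regret, per agent, at most

$$
\sum_{k=1}^m5\delta_k\tau_{k-1}\le15c\sqrt\tau\sum_{k=1}^m\sqrt{\tau_{k-1}}\le\frac{15c\sqrt{\tau T}}{1-2^{-1/2}}\le52c\sqrt{\tau T}.
$$

Adding the warm start and summing over the agents completes the proof. $\square$

### A.4 Proof of Theorem 4.2

Let $P$ and $Q$ be the laws of the labels, the observations and the policy's random seed under $p_{1/2}$ and $p_{1/2-\Delta}$, respectively. In the truthful run, the announced rules are the same functions of these variables under both laws. Let $F$ be the event that all rules are feasible for $p_{1/2}$, and $F'$ the event that all are feasible for $p_{1/2-\Delta}$. By assumption, $P(F^c)\le\varepsilon$ and $Q(F'^c)\le\varepsilon$.

**Change of measure.** The likelihood ratio $\Lambda=dP/dQ$ depends only on the $T$ coins $\mathbf 1\{Y_t=1\}$. Hence, whatever $N$ is,

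$$
\mathbb E_Q\Lambda^2=\Big(\frac{1/4}{1/2-\Delta}+\frac{1/4}{1/2+\Delta}\Big)^T=(1-4\Delta^2)^{-T}\le e^{5T\Delta^2}\le\varepsilon^{-1/20}.
$$

By Cauchy–Schwarz and $\varepsilon<1/4$,

$$
P(F'^c)\le\sqrt{Q(F'^c)\,\mathbb E_Q\Lambda^2}\le\varepsilon^{19/40}<0.55 .
$$

Thus $P(F\cap F')\ge1-0.25-0.55=1/5$.

**Counting the overpayment.** On $F$, every term $\bar R_{it}-c$ is nonnegative. On $F\cap F'$, Lemma 3.3 makes each of the $NT$ terms at least $\frac83c\Delta$. Therefore

$$
\mathbb E_P[\overline{\mathrm{Reg}}\,\mathbf 1_F]\ge\frac15\cdot\frac83\,c\Delta NT\ge\frac c{20}N\sqrt{T\min\{T,\log(1/\varepsilon)\}} .
$$

The other two inequalities in the theorem follow from $P(F)\le1$ and $\log(1/\varepsilon)>1$. $\square$
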